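\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tN}{\tilde N}
\newcommand{\bU}{\bar U}
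\newcommand{\eps}{\varepsilon}

\title{A short proof of the phase transition\\ for random spatial drainage networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Join each point of a Poisson process in the unit $d$-cube, $d \geq 2$, to the nearest point below it. Penrose and Wade proved that the sum of the $\alpha$-th powers of the edge-lengths, centred and scaled, has a limit law as the intensity grows. The limit is Gaussian for $\alpha<d/2$, comes from a $(d-1)$-dimensional on-line nearest-neighbour graph for $\alpha>d/2$, and is the convolution of the two for $\alpha=d/2$. We give a short proof, in which edges are sorted by length instead of by position. The starting points of the edges of length at least $r$ are $r$-separated and locally determined, so their number has variance at most a constant times its mean. This bound, one first-moment calculation and the classical central limit theorem give the whole result. The existence of the boundary limit and its fixed-point description for $d=2$ are proved along the way.
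\end{abstract}

\section{Introduction}

Think of the unit cube in $\R^d$, $d \geq 2$, as a porous block, with the last coordinate measuring height. Finitely many sites are scattered in the block, and each site except the lowest drains along a straight channel to the nearest site below it. The channels form a tree, which is the {\em minimal directed spanning tree} (MDST) for the order given by height. Trees of this kind were introduced, for the coordinatewise order, by Bhatt and Roy \cite{br}.

We take the sites to be a Poisson process of intensity $n$, and give an edge of length $r$ the weight $r^\alpha$. A typical edge has length of order $n^{-1/d}$, but the lowest sites have few candidates to choose from, and their edges have length of order one. Penrose and Wade \cite{drain} determined how these two kinds of edge share the fluctuations of the total weight. The short edges dominate when $\alpha<d/2$, the long edges dominate when $\alpha>d/2$, and at $\alpha=d/2$ both contribute, independently. The long edges are described by the {\em on-line nearest-neighbour graph} (ONG) of Berger {\em et al.}~\cite{bbbcr}, in which each term of a sequence of points is joined to its nearest predecessor.

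The proof in \cite{drain} follows a plan from \cite{total} and cuts the cube into three horizontal slabs. The top slab is handled by the general central limit theorem for stabilizing functionals in \cite{gauss}. The bottom slab is compared with the ONG, whose variance bounds and limit law are imported from the martingale analysis of Wade \cite{wade} and, for $d=2$, from the divide-and-conquer analysis in \cite{ong}. The middle slab requires a partition into cells of many shapes, the Efron--Stein inequality and a tail bound for the maximum degree. Georgiou, Tawhari and Wade \cite{gtw} have recently used the same division into bulk, boundary and intermediate regions for planar models with other cones of directions. For the ONG itself, central limit theorems have been obtained by the Malliavin--Stein method \cite{trauthwein}.

Here we prove the theorem of \cite{drain} without any of these tools. We write the total weight as an integral over $r$ of the number of edges of length at least $r$. For each $r$ this number is a sum of indicators with a bounded range of dependence, one for each cell of a grid, and its variance can be read off at once. Minkowski's inequality then bounds the fluctuations due to any range of lengths. We never have to compare different values of $r$, or to follow the effect on the graph of adding or moving a point. The MDST and the ONG are covered by the same estimate.

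Several ingredients are borrowed. The comparison with the ONG by projection onto the base is from \cite{drain}, and the splitting of the one-dimensional ONG at its first point is from \cite{ong}. Packing bounds on the number of long edges are classical in the worst-case analysis of sequential connection rules \cite{steele,iw}, and the points that we count form Mat\'ern's second hard-core process \cite{matern} in the case of the ONG. Writing a total length as an integral of counts is familiar for the minimal spanning tree \cite{ab}, and our treatment of the short edges is Bernstein's method of blocks \cite{bernstein}. What is added here is the use of the packing property to bound {\em variances} one length at a time.

\section{Statement of results}
\label{results}

Fix $d \in \{2,3,\ldots\}$ and $\alpha>0$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2$ norm of a random variable, and $\tilde Y := Y-\Exp[Y]$. The ONG on a sequence $(x_1,x_2,\ldots)$ of points has an edge from each $x_i$, $i \geq 2$, to a nearest point among $x_1,\ldots,x_{i-1}$. Its {\em weight} is $\sum_{i \geq 2} \min_{j<i} \|x_i-x_j\|^\alpha$.

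All our graphs are built from one Poisson process $\eta$ of unit intensity on $(0,1)^{d-1} \times (0,\infty)$. Label its points $(V_i,T_i)$ so that $T_1<T_2<\cdots$. Then the $V_i$ are independent and uniform on $(0,1)^{d-1}$, and independent of the $T_i$. For real $n \geq 1$ and $t \in (0,\infty]$, define the sequences
\[
\Po_n := \big( (V_i,T_i/n) : T_i<n \big), \qquad \Pi_t := ( V_i : T_i<t ).
\]
Thus $\Po_n$ is a Poisson process of intensity $n$ on $(0,1)^d$, listed by increasing height, and the MDST on $\Po_n$ is exactly the ONG on this sequence. Let $\LL_n$ be its weight. For $t<\infty$, let $\OO_t$ be the weight of the ONG on $\Pi_t$, which consists of a Poisson number of uniform points in $(0,1)^{d-1}$. The following is Theorem 2.2 of \cite{drain}.

\begin{theorem}
\label{main}
Let $d \geq 2$ and $\alpha>0$. There is a constant $s_\alpha^2 \in [0,\infty)$ such that, with $W_\alpha \sim \NN(0,s_\alpha^2)$, as $n \to \infty$,
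\begin{align*}
n^{(\alpha/d)-(1/2)} \tilde\LL_n & \tod W_\alpha && (0<\alpha<d/2); \\
\tilde\LL_n & \tod W_{d/2}+Q(d-1,d/2) && (\alpha=d/2); \\
\tilde\LL_n & \tod Q(d-1,\alpha) && (\alpha>d/2).
\end{align*}
Here $Q(d-1,\alpha)$ is the mean-zero random variable of Theorem \ref{ongthm}, and $W_\alpha$ is independent of it.
\end{theorem}

The next result describes the boundary term. It is due to Wade \cite{wade} and, for $d=2$, to Penrose and Wade \cite{ong}. It is quoted in \cite{drain}, and we shall prove it as well.

\begin{theorem}
\label{ongthm}
Let $d \geq 2$ and $\alpha>(d-1)/2$.
\begin{itemize}
\item[(i)] As $t \to \infty$, $\tilde\OO_t$ converges in $L^2$ to a mean-zero random variable $Q(d-1,\alpha)$.
\item[(ii)] For $\alpha \geq 1$ we have $Q(1,\alpha) \eqd \tilde G_\alpha$, where $\tilde G_\alpha$ is given by (\ref{fixG}) below.
\end{itemize}
\end{theorem}

\rems (a) For $\alpha>d/2$ the proof gives convergence of $\tilde\LL_n$ in $L^2$ under the coupling above, and $W_\alpha$ plays no part.\\
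(b) For $\alpha \leq d/2$ one has $s_\alpha>0$, as is noted without proof in \cite{drain}. This is not part of Theorem \ref{main}, but we give a brief argument at the end of Section \ref{final}.\\

It remains to define $\tilde G_\alpha$. Let $U$ be uniform on $(0,1)$ and put $\bU := 1-U$. For $\alpha>1$ set $a := 2^{-\alpha}/(\alpha-1)$ and $b := (1+a)/\alpha$. The laws of $\tilde J_\alpha$, $\tilde H_\alpha$, $\tilde G_\alpha$ are the mean-zero, square-integrable solutions of
\begin{align}
\tilde J_\alpha & \eqd U^\alpha \tilde J_\alpha + \bU^\alpha \tilde J'_\alpha + \min\{U,\bU\}^\alpha + a \big( U^\alpha+\bU^\alpha-1 \big), \label{fixJ} \\
\tilde H_\alpha & \eqd U^\alpha \tilde J_\alpha + \bU^\alpha \tilde H_\alpha + b \big( \alpha U^\alpha+\bU^\alpha-1 \big), \label{fixH} \\
\tilde G_\alpha & \eqd U^\alpha \tilde H_\alpha + \bU^\alpha \tilde H'_\alpha + b \big( U^\alpha+\bU^\alpha-\tfrac{2}{\alpha+1} \big). \label{fixG}
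\end{align}
A prime denotes a copy, and on each right-hand side $U$ and the two other variables are independent. For $\alpha=1$, the last terms of the three equations are replaced respectively by
\begin{equation}
\label{tolls}
\ell(U), \quad \ell(U)+\tfrac{1}{2}U, \quad \ell(U)+\tfrac{1}{4}, \qquad \textrm{where } \ell(U) := \tfrac12 \big( U \log U+\bU \log \bU \big).
\end{equation}
These are the equations of \cite{drain}. They determine the three laws in turn, by Theorem 3 of R\"osler \cite{rosler}: an equation $Y \eqd A_1 Y+A_2 Y'+B$, with $Y$, $Y'$ and $(A_1,A_2,B)$ independent on the right, has exactly one mean-zero square-integrable solution if $\Exp[A_1^2+A_2^2]<1$, $\Exp[B]=0$ and $\Exp[B^2]<\infty$.

Section \ref{count} contains the estimates on which everything else rests. In Section \ref{secong} we deduce Theorem \ref{ongthm}. Sections \ref{long} and \ref{short} treat the long and the short edges of the MDST, and Section \ref{final} combines them to prove Theorem \ref{main}. Throughout, $C$ is a finite constant that may change from line to line. It depends only on $d$ and $\alpha$, and in Section \ref{count} only on $d$.

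\section{Counting edges by length}
\label{count}

In this section we express the weight in terms of edge counts, and estimate those counts for a fixed length $r$.

Call a term $x_i$ of a sequence $\X$ {\em $r$-exposed} if $\|x_i-x_j\| \geq r$ for all $j<i$. Let $N_r(\X;A)$ be the number of $r$-exposed terms lying in the set $A$, and $N_r(\X)$ their total number. The first term is always exposed, and any other term is $r$-exposed precisely when its edge has length at least $r$.

Put $\mu(\ud r) := \alpha r^{\alpha-1} \ud r$, so that $\mu((0,s])=s^\alpha$. If $\X$ is a finite sequence in the unit cube of dimension $d$ or $d-1$, all its edges are shorter than $\sqrt d$, so its weight is
\[
\int_0^{\sqrt d} \big( N_r(\X)-\1_{\{\X \neq \emptyset\}} \big) \, \mu(\ud r).
\]
Each of $\Po_n$ and $\Pi_n$ is empty with probability $\re^{-n}$, on the same event. Centring therefore gives
\begin{equation}
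\label{rep}
\tilde\LL_n = \int_0^{\sqrt d} \tN_r(\Po_n) \, \mu(\ud r)+\rho_n, \qquad
\tilde\OO_n = \int_0^{\sqrt d} \tN_r(\Pi_n) \, \mu(\ud r)+\rho_n,
\end{equation}
where $\|\rho_n\|_2 \leq d^{\alpha/2} \re^{-n/2}$. We shall estimate such integrals by Minkowski's inequality, $\| \int Y_r \, \mu(\ud r) \|_2 \leq \int \|Y_r\|_2 \, \mu(\ud r)$. The next lemma is the key step.

\begin{lemma}
\label{varlem}
Let $\X=\Po_n$ and $m=d$, or let $\X=\Pi_t$, $t \in (0,\infty]$, and $m=d-1$. For $r \in (0,\sqrt d]$ and Borel $A \subseteq \R^m$,
\[
N_r(\X) \leq C r^{-m}, \qquad \Var [ N_r(\X;A) ] \leq C \, \Exp [ N_r(\X;A) ].
\]
In particular, $\| \tN_r(\X;A) \|_2 \leq C r^{-m/2}$.
\end{lemma}
\proof
Partition $\R^m$ into a grid of half-open cubic cells of side $r/d$. A cell has diameter less than $r$, so of any two terms of $\X$ in the same cell, the later is not $r$-exposed. Hence each cell contains at most one $r$-exposed term. At most $Cr^{-m}$ cells meet $(0,1)^m$, which gives the first bound.

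It also follows that $N_r(\X;A)=\sum_q I_q$, where the sum is over cells and $I_q := N_r(\X;A \cap q) \in \{0,1\}$. The variable $I_q$ is determined by the terms of $\X$ within distance $r$ of $q$, together with their order. So if $q$ and $q'$ are more than $2r$ apart, then $I_q$ and $I_{q'}$ are functions of $\eta$ on disjoint sets, and are independent. For each $q$ there remain at most $C$ cells $q'$, and for these $\Cov(I_q,I_{q'}) \leq \Exp[I_q]$. Summing gives the second bound. $\square$\\

Once $r$ is well above $n^{-1/d}$, the $r$-exposed points of $\Po_n$ lie near the base, and there are fewer of them than packing alone suggests. Set $c := d^{-d}$.

\begin{lemma}
\label{meanlem}
For $r \in (0,\sqrt d]$ and $t \in [0,n]$,
\begin{equation}
\label{mean}
\Exp \big[ N_r(\Po_n; \{ x : x_d \geq t/n \}) \big] \leq C r^{1-d} \exp(-c t r^{d-1}) + n \exp(-c n r^d).
\end{equation}
Consequently
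\begin{equation}
\label{refined}
\| \tN_r(\Po_n) \|_2 \leq C r^{-(d-1)/2} + C n^{1/2} \exp(-c n r^d/2).
\end{equation}
\end{lemma}
\proof
Let $w := r/d \leq 1$, and let $x \in (0,1)^d$ have height $h$. The points of the unit cube that are lower than $x$, and differ from it by less than $w$ in each coordinate, form a box of volume at least $w^{d-1} \min\{h,w\}$. If $x$ is $r$-exposed, this box contains no point of $\Po_n$. We use the Mecke formula \cite[Theorem 4.1]{lp}, which says that $\Exp \sum_{x \in \Po_n} f(x,\Po_n \setminus \{x\}) = n \int_{(0,1)^d} \Exp [f(x,\Po_n)] \, \ud x$ for measurable $f \geq 0$. It shows that the left side of (\ref{mean}) is at most
\[
n \int_{t/n}^1 \exp \big( -n w^{d-1} \min\{h,w\} \big) \, \ud h \leq w^{1-d} \exp(-t w^{d-1}) + n \exp(-n w^d).
\]
This gives (\ref{mean}). Taking $t=0$ and applying Lemma \ref{varlem} gives (\ref{refined}). $\square$

\begin{lemma}
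\label{convlem}
Fix $r \in (0,\sqrt d]$. As $n \to \infty$, both $\tN_r(\Pi_n)$ and $\tN_r(\Po_n)$ converge to $\tN_r(\Pi_\infty)$ in $L^2$.
\end{lemma}
\proof
By Lemma \ref{varlem} the counts are bounded uniformly in $n$, so it is enough to show that the uncentred counts converge in probability. Clearly $N_r(\Pi_n)$ increases to the finite integer $N_r(\Pi_\infty)$.

Now fix $t<\infty$. The distance between $(V_i,T_i/n)$ and $(V_j,T_j/n)$ decreases to $\|V_i-V_j\|$ as $n \to \infty$, so for large $n$ it is less than $r$ if and only if $\|V_i-V_j\|<r$. Only finitely many pairs have $T_i,T_j<t$. Hence, almost surely, $N_r(\Po_n;\{x : x_d<t/n\})=N_r(\Pi_t)$ for all large $n$. By (\ref{mean}) and Markov's inequality,
\[
\limsup_{n \to \infty} \Prob \big( N_r(\Po_n) \neq N_r(\Pi_\infty) \big) \leq C r^{1-d} \exp(-c t r^{d-1}) + \Prob \big( N_r(\Pi_t) \neq N_r(\Pi_\infty) \big),
\]
and the right side tends to $0$ as $t \to \infty$. $\square$

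\section{The on-line nearest-neighbour graph}
\label{secong}

In this section we construct the boundary limit, and identify it when $d=2$.\\

\noindent {\bf Proof of Theorem \ref{ongthm}.}
Since $\alpha>(d-1)/2$, the function $r^{-(d-1)/2}$ is $\mu$-integrable on $(0,\sqrt d]$. By Lemma \ref{varlem}, the integral
\begin{equation}
\label{Qdef}
Q(d-1,\alpha) := \int_0^{\sqrt d} \tN_r(\Pi_\infty) \, \mu(\ud r)
\end{equation}
therefore converges absolutely almost surely, and defines a square-integrable variable of mean zero. By (\ref{rep}),
\begin{equation}
\label{dom}
\| \tilde\OO_t-Q(d-1,\alpha) \|_2 \leq \int_0^{\sqrt d} \| \tN_r(\Pi_t)-\tN_r(\Pi_\infty) \|_2 \, \mu(\ud r) + \|\rho_t\|_2 .
\end{equation}
The integrand is at most $Cr^{-(d-1)/2}$ by Lemma \ref{varlem}, and tends to $0$ by Lemma \ref{convlem}. Dominated convergence gives part (i).

For part (ii), take $d=2$. Consider the edges from $V_1,V_2,\ldots$ in the ONG on each of the infinite sequences
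\[
(0,1,V_1,V_2,\ldots), \qquad (0,V_1,V_2,\ldots), \qquad (V_1,V_2,\ldots).
\]
The numbers of these edges having length at least $r$ are, respectively,
\[
N_r(\Pi_\infty;[r,1-r]), \qquad N_r(\Pi_\infty;[r,1)), \qquad N_r(\Pi_\infty)-1,
\]
where an interval with its endpoints in the wrong order is empty. For $\alpha \geq 1$, let $\hat J_\alpha$, $\hat H_\alpha$, $\hat G_\alpha$ be the $\mu$-integrals over $(0,\sqrt 2]$ of the centred versions of these three counts. By Lemma \ref{varlem} they are square-integrable with mean zero, and $\hat G_\alpha=Q(1,\alpha)$. It suffices to show that they satisfy (\ref{fixJ})--(\ref{fixG}).

First let $\alpha>1$. The counts are at most $C/r$, so the total weights $J$, $H$, $G$ of the three families of edges are bounded, and $\hat J_\alpha$, $\hat H_\alpha$, $\hat G_\alpha$ are their centred versions. Put $U := V_1$. No later edge crosses $U$. The later points in $(0,U)$ and in $(U,1)$, rescaled to $(0,1)$, form two independent sequences of independent uniform variables, independent of $U$. Using also reflection symmetry for $G$, we obtain
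\begin{gather*}
J \eqd U^\alpha J+\bU^\alpha J'+\min\{U,\bU\}^\alpha, \\
H \eqd U^\alpha J+\bU^\alpha H+U^\alpha, \qquad G \eqd U^\alpha H+\bU^\alpha H',
\end{gather*}
with the same independence convention as before. Since $\Exp[U^\alpha]=1/(\alpha+1)$ and $\Exp[\min\{U,\bU\}^\alpha]=2^{-\alpha}/(\alpha+1)$, taking expectations gives $\Exp[J]=a$, $\Exp[H]=b$ and $\Exp[G]=2b/(\alpha+1)$. Subtracting these means yields (\ref{fixJ})--(\ref{fixG}).

Now let $\alpha \downarrow 1$. By Lemma \ref{varlem},
\[
\| \hat J_\alpha-\hat J_1 \|_2 \leq C \int_0^{\sqrt 2} | \alpha r^{\alpha-1}-1 | \, r^{-1/2} \, \ud r \to 0,
\]
where $C$ does not depend on $\alpha$, and likewise for $\hat H_\alpha$ and $\hat G_\alpha$. Both $(\alpha-1)a$ and $(\alpha-1)b$ tend to $1/2$. The brackets multiplying $a$ and $b$ in (\ref{fixJ})--(\ref{fixG}) vanish at $\alpha=1$, and their derivatives in $\alpha$ there are $2\ell(U)$, $2\ell(U)+U$ and $2\ell(U)+\frac12$. So the last terms of the three equations converge to those in (\ref{tolls}), and the equations pass to the limit. $\square$

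\section{Long edges in the MDST}
\label{long}

In this section we show that the long edges of the MDST contribute the boundary limit. Put
\[
\lambda := n^{1/d}, \qquad Z_n := n^{(\alpha/d)-(1/2)} \tilde\LL_n .
\]
For $K \geq 2$ and $\lambda>K$, the part of $Z_n$ that comes from $r \leq K/\lambda$ in (\ref{rep}) is, after the substitution $r=u/\lambda$,
\[
X_{n,K} := n^{-1/2} \int_0^K \tN_{u/\lambda}(\Po_n) \, \mu(\ud u).
\]
Let $Q^* := Q(d-1,d/2)$ if $\alpha=d/2$, and $Q^* := 0$ if $\alpha<d/2$.

\begin{lemma}
\label{longlem}
\begin{itemize}
\item[(i)] If $\alpha>d/2$, then $\tilde\LL_n \to Q(d-1,\alpha)$ in $L^2$ as $n \to \infty$.
\item[(ii)] If $\alpha \leq d/2$, then $\displaystyle \lim_{K \to \infty} \limsup_{n \to \infty} \| Z_n-X_{n,K}-Q^* \|_2=0$.
\end{itemize}
\end{lemma}
\proof
For (i), use (\ref{dom}) with $\tilde\LL_n$, $\Po_n$, $\rho_n$ in place of $\tilde\OO_t$, $\Pi_t$, $\rho_t$. The integrand again tends to $0$ by Lemma \ref{convlem}. By Lemma \ref{varlem} it is at most $Cr^{-d/2}$, which is $\mu$-integrable on $(0,\sqrt d]$ because $\alpha>d/2$.

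For (ii), the term $\rho_n$ in (\ref{rep}) is exponentially small and can be ignored. If $\alpha<d/2$, Lemma \ref{varlem} bounds the norm by
\[
C \lambda^{\alpha-(d/2)} \int_{K/\lambda}^\infty r^{-d/2} \, \mu(\ud r) \leq C K^{\alpha-(d/2)},
\]
which tends to $0$ as $K \to \infty$. If $\alpha=d/2$, fix $\delta \in (0,1)$. For $\lambda>K/\delta$, by (\ref{Qdef}) the norm is at most
\begin{align*}
\int_{K/\lambda}^\delta \| \tN_r(\Po_n) \|_2 \, \mu(\ud r) & + \int_0^\delta \| \tN_r(\Pi_\infty) \|_2 \, \mu(\ud r) \\
& + \int_\delta^{\sqrt d} \| \tN_r(\Po_n)-\tN_r(\Pi_\infty) \|_2 \, \mu(\ud r).
\end{align*}
The third integral tends to $0$ as $n \to \infty$, by Lemma \ref{convlem} and bounded convergence. By (\ref{refined}) and Lemma \ref{varlem}, the first two add up to at most
\[
C \int_0^\delta r^{-1/2} \, \ud r + C \int_K^\infty \exp(-c u^d/2) \, \mu(\ud u).
\]
Let $\delta \to 0$ and then $K \to \infty$. $\square$

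\section{Short edges in the MDST}
\label{short}

In this section we approximate $X_{n,K}$ by a sum of independent, identically distributed variables that does not involve the lowest points.

\begin{lemma}
\label{shortlem}
For each $K \geq 2$ there are a constant $\sigma_K \in [0,\infty)$ and random variables $S_{n,K}$, independent of $\Pi_{n/\lambda}$, such that as $n \to \infty$,
\[
S_{n,K} \tod \NN(0,\sigma_K^2), \qquad \|S_{n,K}\|_2 \to \sigma_K,
\]
and $\limsup_{n \to \infty} \| X_{n,K}-S_{n,K} \|_2 \leq C K^{-1/2}$.
\end{lemma}
\proof
Let $M := K^{2\alpha+2}$, so that $M>2K$. By a {\em block} we mean a cube $(M/\lambda)(z+(0,1)^d)$, with $z \in \{1,2,\ldots\}^d$, that is contained in $(0,1)^d$. The number of blocks is asymptotic to $n/M^d$. The {\em core} $B^*$ of a block $B$ is the concentric cube of side $(M-2K)/\lambda$. Set
\[
Y_B := \int_0^K \tN_{u/\lambda}(\Po_n;B^*) \, \mu(\ud u), \qquad S_{n,K} := n^{-1/2} \sum_B Y_B .
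\]
For $u \leq K$, whether a point of $B^*$ is $(u/\lambda)$-exposed depends only on $\Po_n \cap B$. After translation and magnification by $\lambda$, the sets $\Po_n \cap B$ are independent Poisson processes of unit intensity on $(0,M)^d$. So the $Y_B$ are independent, with a common mean-zero law that does not depend on $n$. Their variance is finite, because the uncentred integral is at most $K^\alpha \card(\Po_n \cap B)$. The classical central limit theorem gives the first limit, with $\sigma_K^2 := M^{-d} \Var[Y_B]$, and the second is immediate.

Every block lies above height $1/\lambda$. Thus $S_{n,K}$ depends only on the points of $\eta$ with $T_i>n/\lambda$, and is independent of $\Pi_{n/\lambda}$.

Finally, let $A_n$ be the part of $(0,1)^d$ outside the cores. Its volume $|A_n|$ tends to $1-(1-2K/M)^d \leq 2dK/M$. Lemma \ref{varlem} gives $\Var[N_r(\Po_n;A_n)] \leq Cn|A_n|$, and so
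\[
\| X_{n,K}-S_{n,K} \|_2 \leq n^{-1/2} \int_0^K \| \tN_{u/\lambda}(\Po_n;A_n) \|_2 \, \mu(\ud u) \leq C K^\alpha |A_n|^{1/2}.
\]
Since $K^\alpha (K/M)^{1/2}=K^{-1/2}$, the proof is complete. $\square$

\section{Proof of Theorem \ref{main}}
\label{final}

The case $\alpha>d/2$ is Lemma \ref{longlem}(i), so suppose that $\alpha \leq d/2$. Let $Q^*_n := \tilde\OO_{n/\lambda}$ if $\alpha=d/2$, and $Q^*_n := 0$ otherwise. Since $n/\lambda \to \infty$, Theorem \ref{ongthm}(i) shows that $Q^*_n \to Q^*$ in $L^2$. Hence, by Lemmas \ref{longlem}(ii) and \ref{shortlem},
\begin{equation}
\label{approx}
\eps_K := \limsup_{n \to \infty} \| Z_n-Q^*_n-S_{n,K} \|_2 \to 0, \quad \textrm{as } K \to \infty.
\end{equation}
The triangle inequality gives $|\sigma_K-\sigma_{K'}| \leq \eps_K+\eps_{K'}$, so $\sigma_K$ converges to some $s_\alpha \in [0,\infty)$ as $K \to \infty$.

By Lemma \ref{shortlem}, $S_{n,K}$ and $Q^*_n$ are independent, so the characteristic function of their sum factorizes. As $|\re^{\ri x}-\re^{\ri y}| \leq |x-y|$, for each $\theta \in \R$ we obtain
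\[
\limsup_{n \to \infty} \Big| \Exp [ \re^{\ri \theta Z_n} ] - \re^{-\theta^2 \sigma_K^2/2} \, \Exp [ \re^{\ri \theta Q^*} ] \Big| \leq |\theta| \, \eps_K .
\]
Letting $K \to \infty$ shows that $\Exp [ \re^{\ri \theta Z_n} ] \to \re^{-\theta^2 s_\alpha^2/2} \, \Exp [ \re^{\ri \theta Q^*} ]$. Therefore $Z_n \tod W_\alpha+Q^*$, with $W_\alpha \sim \NN(0,s_\alpha^2)$ independent of $Q^*$. This proves both remaining cases. $\square$\\

\noindent {\bf Remark.}
We check that $s_\alpha>0$ for $\alpha \leq d/2$, by an argument of Cram\'er--Rao type. Let $f(n) := \Exp[\LL_n]$ and $\nu_n := \card(\Po_n)$. Conditioning on $\nu_n$ and differentiating the Poisson probabilities gives $nf'(n)=\Cov(\LL_n,\nu_n)$. Suppose that $s_\alpha=0$. Then $\|Z_n-Q^*_n\|_2 \to 0$ by (\ref{approx}). Also $\Cov(Q^*_n,\nu_n)=\Cov(Q^*_n,\card(\Pi_{n/\lambda}))=O((n/\lambda)^{1/2})$. By Cauchy--Schwarz, $\Cov(Z_n,\nu_n)=o(n^{1/2})$. This says that $f'(n)=o(n^{-\alpha/d})$, whence $f(n)=o(n^{1-(\alpha/d)})$. But the Mecke formula gives $\Exp[N_{1/\lambda}(\Po_n)] \geq n \exp(-2^d)$, so $f(n) \geq n^{-\alpha/d}(n \exp(-2^d)-1)$, a contradiction.

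\end{document}
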